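\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Directly congruent projections or sections: a short proof]
{On bodies with directly congruent four dimensional projections or sections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Projections and sections of convex bodies, direct congruence, line fields}

\begin{abstract}
Alfonseca, Cordier and Ryabogin showed that two convex bodies in $\R^5$ with countably many diameters agree up to sign and translation if their projections onto the hyperplanes parallel to one diameter are directly congruent, provided that certain three and four dimensional projections have no symmetries. We give a short proof of this theorem and of its counterpart for sections of star bodies. The only non-elementary fact we use is that $S^2$ carries no continuous field of tangent lines. The proof works directly in $\R^n$, $n\ge5$, and shows that the three dimensional hypothesis can be omitted.
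\end{abstract}

\maketitle

\section{Introduction}

This note concerns two questions from Gardner's book \cite[Problems 3.2 and 7.3]{Ga}. In both, $2\le k\le n-1$.

\begin{problem}\label{pr1}
If two convex bodies $K,L\subset\R^n$ have congruent projections onto each $k$ dimensional subspace, must $K=\pm L+b$ for some $b\in\R^n$?
\end{problem}

\begin{problem}\label{pr2}
If two star bodies $K,L\subset\R^n$ have congruent sections by each $k$ dimensional subspace, must $K=\pm L+b$ for some $b\in\R^n$?
\end{problem}

Some additional hypothesis is needed, since Zhang \cite{Zh} found counterexamples to both statements. The answers are positive for polytopes \cite{MyR}, and for $k=2$ when the congruences are rotations about the origin \cite{R}. When the projections onto hyperplanes are translates of each other and $n\ge4$, Hadwiger \cite{Ha} observed that the hyperplanes through a single line suffice. Golubyatnikov \cite{Go} obtained positive results for $k=2,3$ when the congruences preserve orientation and the projections have no symmetries. Alfonseca, Cordier and Ryabogin proved theorems of Hadwiger's kind, with the line parallel to a diameter, for $k=3$ in \cite{ACR1} and for $k=4$ in \cite{ACR2}.

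Our purpose is to give a simple proof of the results of \cite{ACR2}, under fewer hypotheses. The terminology is recalled in Section \ref{sec2}.

\subsection{The result on directly congruent projections}

\begin{theorem}\label{tpr}
Let $K,L\subset\R^n$, $n\ge5$, be convex bodies, where $K$ has a diameter parallel to $\zeta\in S^{n-1}$ and $L$ has countably many diameters. Suppose that, for each four dimensional subspace $H$ containing $\zeta$, the projection $K|H$ has no $SO(4)$ symmetries and is directly congruent to $L|H$. Then $K=\pm L+b$ for some $b\in\R^n$.
\end{theorem}

This contains Theorem 1 ($n=5$) and Corollary 1 (general $n$) of \cite{ACR2}. There it is also assumed that $K$ has countably many diameters, and that $K|(H\cap\zeta^\perp)$ and $L|(H\cap\zeta^\perp)$ have no $O(3)$ symmetries.

\subsection{The result on directly congruent sections}

\begin{theorem}\label{tse}
Let $K,L\subset\R^n$, $n\ge5$, be star bodies, where $K$ has a diameter through the origin parallel to $\zeta\in S^{n-1}$ and $L$ has countably many diameters. Suppose that, for each four dimensional subspace $H$ containing $\zeta$, the section $K\cap H$ has no $SO(4)$ symmetries and is directly congruent to $L\cap H$. Then $K=\pm L+b$ for some $b$ parallel to $\zeta$.
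\end{theorem}

In the same way, this contains Theorem 2 and Corollary 2 of \cite{ACR2}. Both theorems remain true when $4$ is replaced by any even $k$ with $4\le k\le n-1$; see Remark \ref{even}.

The only earlier proof known to us, that of \cite{ACR2}, sets out to determine the rotation $\varphi_H$ that realizes the congruence in each $H$. Irrational angles are excluded by the injectivity of the spherical Radon transform on even functions and an idea of Schneider \cite{Sch}. A theorem of Sierpi\'nski makes the angle constant. The remaining cases are treated with the ``continual Rubik's cube'' theorem of \cite{R} and with the absence of line fields on $S^2$.

Our observation is that one does not have to determine the rotations. It is enough to know that, up to a common sign, \emph{each vector is fixed by at least one $\varphi_H$}, for then the two bodies can be compared one vector at a time. If some vector were fixed by none of the rotations, then their axes, projected along that vector, would give a line field on $S^2$.

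Several ingredients are borrowed. The use of a diameter, and the principle that the lack of symmetries makes the congruences continuous, go back to Golubyatnikov \cite{Go}; see also \cite{ACR1}, \cite[Lemma 3.3]{My} and \cite[Lemma 2]{ACR2}. A line field made of rotation axes already appears in the proof of \cite[Proposition 1]{ACR2}, in the special case where the axes themselves are tangent to the sphere. For related topological obstructions in the study of a single body, see \cite{Ma} and the survey \cite{Mo}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the statement about fixed vectors and two elementary lemmata. Theorems \ref{tpr} and \ref{tse} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Notation and definitions}\label{sec2}

A \emph{convex body} is a compact convex set with non-empty interior. It is determined by its support function $h_K(x)=\max_{y\in K}x\cdot y$. We write $P_H$ for the orthogonal projection onto a subspace $H$, and $K|H=P_H(K)$. Thus $h_{K|H}=h_K$ on $H$. A \emph{star body} $K$ is the union of the segments $[0,\rho_K(\theta)\theta]$, $\theta\in S^{n-1}$, where the radial function $\rho_K$ is positive and continuous.

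For either kind of body, a \emph{diameter} is a longest segment contained in the body. ``Countable'' includes finite. The diameters of a convex body $K$ have length $\diam K$, and their directions are the directions of maximal width. A convex body cannot have two different parallel diameters $[y,y+v]$ and $[z,z+v]$, since one of the vectors $v\pm(y-z)$ would be longer than $v$. We write $d_K(\theta)$ for its diameter parallel to $\theta$, when there is one.

Throughout, $n\ge5$, the vector $\zeta\in S^{n-1}$ is fixed, $\ell=\R\zeta$, and $\HH$ is the set of four dimensional subspaces containing $\ell$. This is a copy of the Grassmann manifold of three dimensional subspaces of $\zeta^\perp$, so it is connected. Every segment in $\R^n$ lies in some $H\in\HH$. Every vector of $\zeta^\perp$ is orthogonal to some $H\in\HH$, because $n\ge5$, and therefore
\begin{equation}\label{cap}
\bigcap_{H\in\HH}H=\ell .
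\end{equation}
The projections $K|H$ of a convex body depend continuously on $H$ in the Hausdorff metric. So do the sections $K\cap H$ of a star body, by the uniform continuity of $\theta\mapsto\rho_K(\theta)\theta$.

Let $SO(H)$ be the group of rotations of $H$. We regard it as a subgroup of $SO(n)$ acting trivially on $H^\perp$, which gives a meaning to the continuity of a family $\varphi_H\in SO(H)$, $H\in\HH$. A \emph{motion} of $H$ is a map $T(x)=\varphi x+a$ with $\varphi\in SO(H)$ and $a\in H$. Two subsets of $H\in\HH$ are \emph{directly congruent} if a motion of $H$ takes one onto the other. A subset \emph{has no $SO(4)$ symmetries} if every motion of $H$ taking it onto itself has $\varphi=I$.

Finally, we recall the classical fact that \emph{there is no continuous field of tangent lines on $S^2$}. Indeed, as $S^2$ is simply connected, such a field would be spanned by a continuous unit vector field, contrary to the hairy ball theorem \cite[Theorem 2.28]{Hat}.

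\section{A result about continuous families of rotations}\label{sec3}

\begin{proposition}\label{fix}
Let $\eps\in\{1,-1\}$, and let $\varphi_H\in SO(H)$, $H\in\HH$, be a continuous family with $\varphi_H\zeta=\eps\zeta$ for all $H$. Then for every $x\in\R^n$ there is $H\in\HH$ such that
\[
x\in H\qquad\text{and}\qquad\varphi_Hx=\eps x .
\]
\end{proposition}

\begin{proof}
Write $x=t\zeta+ru$, where $u$ is a unit vector orthogonal to $\zeta$. By linearity, it is enough to prove the statement for $u$. Choose a three dimensional subspace $E$ orthogonal to $\zeta$ and $u$, and let $S$ be its unit sphere. The tangent plane to $S$ at $w$ is $E\cap w^\perp$. Put
\[
V_w=\R u\oplus(E\cap w^\perp),\qquad H_w=\ell\oplus V_w\in\HH .
\]
Since $\dim H_w$ is even, $\eps\varphi_{H_w}$ acts on $H_w$ as a rotation. It fixes $\zeta$, so it restricts to a rotation $\psi_w$ of the three dimensional space $V_w$. We must find $w\in S$ with $\psi_wu=u$.

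Suppose there is none. Then each $\psi_w$ differs from the identity, so its fixed vectors form a line $A_w\subset V_w$, and $A_w\ne\R u$. This line depends continuously on $w$: if $w_j\to w$, then any limit of unit vectors $v_j\in A_{w_j}$ lies in $V_w$ and is fixed by $\psi_w$. The projection $P_E$ maps $V_w$ onto $E\cap w^\perp$ with kernel $\R u$. Hence
\[
w\longmapsto P_E(A_w)\subset E\cap w^\perp
\]
is a continuous field of tangent lines on the two dimensional sphere $S$, which is impossible.
\end{proof}

\subsection{Two auxiliary lemmata}

These will supply the two hypotheses of Proposition \ref{fix}.

\begin{lemma}\label{cont}
Let $K_H,L_H\subset H$ be non-empty compact sets depending continuously on $H\in\HH$. Suppose that each $K_H$ has no $SO(4)$ symmetries and is directly congruent to $L_H$. Then exactly one motion $T_H(x)=\varphi_Hx+a_H$ of $H$ takes $K_H$ onto $L_H$, and $\varphi_H$, $a_H$ are continuous in $H$.
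\end{lemma}

\begin{proof}
If $T$ and $T'$ are two such motions, then $T^{-1}T'$ takes $K_H$ onto itself. So it is a translation, and it is the identity because $K_H$ is bounded.

Let $H_j\to H$. The sets $K_{H_j}$, $L_{H_j}$ lie in a fixed ball, so the pairs $(\varphi_{H_j},a_{H_j})$ lie in a compact subset of $SO(n)\times\R^n$. Any limit point $(\varphi,a)$ of this sequence satisfies $\varphi=I$ on $H^\perp$, $a\in H$, and $\varphi(K_H)+a=L_H$. By uniqueness, $(\varphi,a)=(\varphi_H,a_H)$.
\end{proof}

\begin{lemma}\label{const}
If a point $p_H\in H$ depends continuously on $H\in\HH$ and takes countably many values, then it is independent of $H$ and lies on $\ell$.
\end{lemma}

\begin{proof}
The set of values is a countable connected subset of $\R^n$, hence a single point. This point lies on $\ell$ by \eqref{cap}.
\end{proof}

\section{Proof of Theorem \ref{tpr}}\label{sec4}

Translate $K$ so that $d=d_K(\zeta)$ is centered at the origin. Then $d\subset K|H$ for every $H\in\HH$. Let $T_H(x)=\varphi_Hx+a_H$ be the motions given by Lemma \ref{cont}, so that $T_H(K|H)=L|H$. Projections do not increase distances and every segment lies in some $H\in\HH$, so
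\[
\diam L=\max_{H\in\HH}\diam(L|H)=\max_{H\in\HH}\diam(K|H)=\diam K .
\]

The endpoints of the segment $T_H(d)\subset L|H$ are the projections of two points $y,z\in L$. We have $|y-z|\le\diam L=|P_H(y-z)|$, and hence $y-z=P_H(y-z)$. Thus $[y,z]$ is a diameter of $L$ parallel to $\varphi_H\zeta$, and
\begin{equation}\label{diam}
T_H(d)=d_L(\varphi_H\zeta)\,|\,H .
\end{equation}
In particular, $\varphi_H\zeta$ takes countably many values. By Lemma \ref{const}, $\varphi_H\zeta=\eps\zeta$ with a sign $\eps$ independent of $H$. Let $c$ be the midpoint of $d_L(\zeta)$. Comparing midpoints in \eqref{diam} gives $a_H=P_Hc$, that is,
\[
\varphi_H(K|H)=(L-c)|H\qquad\text{for all }H\in\HH .
\]

Given $x\in\R^n$, choose $H$ as in Proposition \ref{fix}. Then
\[
h_K(x)=h_{K|H}(x)=h_{(L-c)|H}(\varphi_Hx)=h_{L-c}(\eps x).
\]
Therefore $K=\eps(L-c)$. \qed

\section{Proof of Theorem \ref{tse}}\label{sec5}

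Let $[p,q]\subset\ell$ be the given diameter of $K$. Let $T_H(x)=\varphi_Hx+a_H$ be the motions given by Lemma \ref{cont}, so that $T_H(K\cap H)=L\cap H$. Any segment in $L$ lies in some $H\in\HH$, and $T_H^{-1}$ carries it into $K$, so its length is at most $|p-q|$. Consequently, $T_H([p,q])$ is a diameter of $L$ for every $H\in\HH$.

By Lemma \ref{const}, the points $T_H(p)$ and $T_H(q)$ are independent of $H$ and lie on $\ell$. Subtracting them, we get $\varphi_H\zeta=\eps\zeta$ with a fixed sign $\eps$. Then $a_H=T_H(p)-\eps p$ is a fixed vector $c\in\ell$.

Given $x\in\R^n$, choose $H$ as in Proposition \ref{fix}. Both $x$ and $T_H(x)=\eps x+c$ lie in $H$, so
\[
x\in K\iff T_H(x)\in L\iff\eps x+c\in L .
\]
Therefore $K=\eps(L-c)$, with $c$ parallel to $\zeta$. \qed

\begin{remark}\label{even}
Let $k$ be even, $4\le k\le n-1$. Theorems \ref{tpr} and \ref{tse} hold for $k$ dimensional subspaces $H$ containing $\zeta$, with $SO(k)$ in place of $SO(4)$. We take $\dim E=k-1$ in the proof of Proposition \ref{fix}, so that the sphere $S$ has the even dimension $k-2$. Only the last paragraph of that proof then needs a replacement.

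Suppose that $\psi_wu\ne u$ for all $w\in S$, and let $\sigma_w$ be the reflection of $V_w$ in the hyperplane orthogonal to $\psi_wu-u$. Then $\sigma_w\psi_w$ fixes $u$. It therefore restricts to a linear map $B_w$ of the tangent space $E\cap w^\perp$, which is continuous in $w$ and has negative determinant. After a small perturbation we may assume that $B_w$ is smooth in $w$. Let $v$ be a smooth tangent vector field on $S$ with non-degenerate zeros. The field $w\mapsto B_wv(w)$ has the same zeros, with opposite indices. This contradicts the Poincar\'e--Hopf theorem \cite[\S6]{Mi}, by which the indices of each of the two fields add up to $\chi(S)=2$.
\end{remark}

\end{document}
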